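# Exotic definite four-manifolds from an explicit involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stipsicz and Szabó proved that the definite four-manifold $Z_0\# p\,\overline{\mathbb{CP}}{}^2$ has infinitely many smooth structures for every $p\ge 4$, and infinitely many irreducible ones for $p=4$. We give a short proof that uses no surgery construction and no gluing formula. The examples come from an explicit finite group action on a product of two curves. The only input from gauge theory is Witten's description of monopoles on a Kähler surface. Irreducibility follows by exchanging two balls in the double cover.

## 1. Introduction

Let $Z_0$ be the quotient of $S^2\times S^2$ by the involution that is antipodal on one factor and complex conjugation on the other. It has $\pi_1=\mathbb Z/2$ and $b_2=0$. A closed smooth four-manifold is *irreducible* if in every decomposition as a connected sum of two manifolds, one summand is a homotopy sphere.

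**Theorem 1** (Stipsicz–Szabó [SS1, Theorem 1.1]). *For every $p\ge4$, the manifold $Z_0\# p\,\overline{\mathbb{CP}}{}^2$ admits infinitely many pairwise non-diffeomorphic smooth structures. For $p=4$ they can be taken irreducible.*

For coprime integers $m,n\ge2$ we construct a closed oriented smooth four-manifold $W_{m,n}$ and prove the following.

**Theorem 2.** *Let $k\geq 0$.*

*(a) $W_{m,n}\# k\,\overline{\mathbb{CP}}{}^2$ is homeomorphic to $Z_0\#(4+k)\,\overline{\mathbb{CP}}{}^2$.*

*(b) The diffeomorphism type of $W_{m,n}\# k\,\overline{\mathbb{CP}}{}^2$ determines the number $d=mn-m-n$.*

*(c) $W_{m,n}$ is irreducible.*

Taking $m=2$ and $n=3,5,7,\dots$ gives Theorem 1 in full.

### Previous work

Levine, Lidman and Piccirillo [LLP] found the first exotic structure on $Z_0\#4\,\overline{\mathbb{CP}}{}^2$, using Heegaard Floer homology. Stipsicz and Szabó [SS1] then proved Theorem 1 by equivariant knot surgery on the rational elliptic surface.

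Later work uses genus-two fibre sums and torus surgeries. It gives infinitely many smooth structures for all $p\ge1$ [SS2], with irreducible ones for $p=1,2$ [SS2] and $p=3$ [BSS2]. Other cyclic groups are treated in [BSS1]. The arguments for $p\le 3$ are longer, and blowing up their examples does not give irreducible ones for $p=4$. To my knowledge, the proof in [SS1] has remained the simplest proof of Theorem 1.

### What is new

Theorem 1 is not new, but the proof is. Its two new ingredients are the explicit free involution in §3 and the irreducibility argument in §4. The two proofs compare as follows.

| Step | Proof in [SS1] | This proof |
|---|---|---|
| Construction | Lift an involution to a branched cover, then perform two knot surgeries | Formulas (1) and (2) |
| Distinctness | The Fintushel–Stern knot surgery formula for $b^+=1$ [FS], the blow-up formula, and wall crossing | One inequality for projective surfaces |
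| Irreducibility | Seiberg–Witten connected sum theorems and Donaldson's diagonalization theorem (see [SS2, §2]) | The same inequality |
| Homeomorphism | Hambleton–Kreck | Hambleton–Kreck |

Several ideas are borrowed. Distinguishing definite manifolds by their double covers is the strategy of [LLP, SS1]. Quotients by free antiholomorphic involutions were studied in gauge theory by Wang [Wa]. Quotients of products of curves are a standard source of surfaces; see for example [BCGP].

Our double covers are Dolgachev surfaces, which are known to realize infinitely many smooth types [FM1, OV]. We do not use this. We prove (b) directly, by a short special case of the argument of Brussee [Br] and Friedman–Morgan [FM2] for the smooth invariance of the canonical class.

## 2. Quoted results

We identify $H^2$ with $H_2$ by Poincaré duality. A divisor class is *nef* if its intersection with every complex curve is non-negative. Beyond textbook material, we use two theorems.

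**Theorem HK** (a special case of [HK, Theorem C]). *Two closed oriented smooth four-manifolds with fundamental group $\mathbb Z/2$, non-spin universal covers and isomorphic intersection forms are homeomorphic.*

Now let $M$ be a closed, oriented, simply connected smooth four-manifold with $b^+=1$. Let $P$ be one of the two components of the cone $\{h\in H^2(M;\mathbb R):h^2>0\}$.

**Theorem SW** ([Wi]; see [OT] for $b^+=1$). *There is a set $\mathcal B(M,P)\subset H^2(M;\mathbb Z)$, natural under orientation-preserving diffeomorphisms of pairs $(M,P)$, with the following property. If $M$ is a complex projective surface whose ample classes lie in $P$, then its canonical class $K_M$ belongs to $\mathcal B(M,P)$, and*
$$L\cdot h\le K_M\cdot h\qquad\text{for all }L\in\mathcal B(M,P)\text{ and all nef }h.\tag{$*$}$$

Here $\mathcal B(M,P)$ is the set of classes $-c_1(\mathfrak s)$ for which the Seiberg–Witten invariant of $\mathfrak s$ is non-zero in the "$+$" chamber determined by $P$ [OT, §3]. On a projective surface, the monopoles in this chamber with $-c_1(\mathfrak s)=K_M-2D$ correspond to the effective divisors in the class $D$. This gives $(*)$. For $D=0$ there is exactly one monopole and it is regular, which gives $K_M\in\mathcal B(M,P)$.

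We also use two elementary facts.

- A definite unimodular form of rank at most $4$ is diagonalizable [MH, Chapter II, §2].
- (*Disc theorem*.) Any two orientation-preserving embeddings of a ball, or of two disjoint balls, in a closed connected oriented four-manifold are ambient isotopic [Hi, Chapter 8, §3].

## 3. The construction

Fix coprime $m,n\ge2$. Then $d=mn-m-n=(m-1)(n-1)-1$ is positive and odd. Consider the curves
$$C=\Big\{(x,y)\in\mathbb{CP}^1\times\mathbb{CP}^1:\ y^n=\frac{2x^m+1}{x^m+2}\Big\},\qquad T=\mathbb C^*/(w\sim4w).$$
The curve $T$ is a torus. Put $u=x^m$. The curve $C$ is the fibre product of two cyclic covers of the $u$-sphere: one of degree $m$ branched over $\{0,\infty\}$, and one of degree $n$ branched over $\{-\frac12,-2\}$. It is smooth because the branch sets are disjoint, and connected because the degrees are coprime. By Riemann–Hurwitz,
$$\deg K_C=-2mn+2n(m-1)+2m(n-1)=2d.$$

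The equation of $C$ is preserved by $(x,y)\mapsto(1/x,1/y)$ and by complex conjugation. We can therefore define self-maps of $S=C\times T$ by
$$g_{\alpha,\beta,\varepsilon}(x,y,w)=(\alpha x^{\varepsilon},\ \beta y^{\varepsilon},\ \alpha\beta\, w^{\varepsilon}),\qquad \alpha^m=\beta^n=1,\quad \varepsilon=\pm1,\tag{1}$$
$$\tau(x,y,w)=(\bar x,\ \bar y,\ -2\bar w).\tag{2}$$
The maps (1) form a dihedral group $G$ of order $2mn$. Call them *rotations* if $\varepsilon=1$ and *reflections* if $\varepsilon=-1$.

**Stabilizers.** The quotient of $C$ by the rotations is the $u$-sphere, on which the reflections act by $u\mapsto1/u$. So $C/G$ is a sphere, and $C\to C/G$ has four branch values, the images of $u=1,\,-1,\,0,\,-\frac12$. Over the first two, each stabilizer is generated by a reflection. Over the last two, the stabilizers are groups of rotations of orders $m$ and $n$.

A non-trivial rotation has $\alpha\beta\ne1$, since $m$ and $n$ are coprime, so it has no fixed point on $T$. A reflection has four fixed points on $T$. There are $2mn$ points of $C$ with $u=\pm1$. Hence exactly $8mn$ points of $S$ have non-trivial stabilizer, and each such stabilizer acts locally as $\pm1$ on $\mathbb C^2$. These points form eight orbits.

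Let $\widetilde S$ be the blow-up of $S$ at these points, and put
$$Y=S/G,\qquad X=\widetilde S/G.$$
As in the Kummer construction, $X$ is a smooth projective surface. It is obtained from $Y$ by replacing eight cone points with $(-2)$-spheres. Its Euler characteristic is
$$e(X)=\frac{0-8mn}{2mn}+8\cdot2=12.$$

**Lemma 3.** *The map $\tau$ induces a free antiholomorphic involution of $X$.*

*Proof.* We have $\tau^2(x,y,w)=(x,y,4w)$, so $\tau^2=\mathrm{id}$. Also $\tau g_{\alpha,\beta,\varepsilon}\tau=g_{\bar\alpha,\bar\beta,\varepsilon}$, because the extra factor $(-2)^{1+\varepsilon}$ in the last coordinate is $4$ or $1$. Thus $\tau$ normalizes $G$ and induces antiholomorphic involutions of $\widetilde S$, $X$ and $Y$.

It suffices to show that there is no fixed point on $Y$. Suppose that $\tau(x,y,w)=g_{\alpha,\beta,\varepsilon}(x,y,w)$. Then $-2\bar w=4^j\alpha\beta w^\varepsilon$ for some $j\in\mathbb Z$.

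If $\varepsilon=1$, taking absolute values gives $2=4^j$, which is impossible.

If $\varepsilon=-1$, the first two coordinates give $\alpha=|x|^2$ and $\beta=|y|^2$, so $\alpha=\beta=1$. Then $-2|w|^2=4^j$, which is also impossible. ∎

**Lemma 4.** *$X$ is simply connected.*

*Proof.* By van Kampen's theorem, $\pi_1(X)=\pi_1(Y)$. Let $B$ be the sphere $C/G$ minus the four branch values. Its preimage $Y^\circ\subset Y$ is a $T$-bundle over $B$. Since $Y^\circ$ is the complement of finitely many complex curves in $X$, the map $\pi_1(Y^\circ)\to\pi_1(Y)$ is onto.

This map kills the fundamental group of the fibre. Indeed, the maps $\{c\}\times T\to Y$ for $c\in C$ are all homotopic, and when a reflection $r$ fixes $c$ the map factors through $T/r\cong S^2$. We therefore get a surjection
$$\pi_1(B)=\langle\gamma_1,\gamma_2,\gamma_3,\gamma_4\mid\gamma_1\gamma_2\gamma_3\gamma_4\rangle\longrightarrow\pi_1(Y),$$
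where $\gamma_i$ encircles the $i$-th branch value.

Let $c\in C$ lie over the $i$-th branch value, let $\Delta$ be a small disc about $c$ invariant under the stabilizer $G_c$, and let $w\in T$. The disc $(\Delta\times\{w\})/G_{(c,w)}$ maps to $Y$, and its boundary winds $[G_c:G_{(c,w)}]$ times around the branch value. For $i=1,2$, choose $w$ fixed by $G_c$, so that this index is $1$. For $i=3,4$ the index is $m,n$ respectively.

Thus $\gamma_1=\gamma_2=\gamma_3^m=\gamma_4^n=1$ in $\pi_1(Y)$. Then $\gamma_3=\gamma_4^{-1}$ has order dividing both $m$ and $n$, so the group is trivial. ∎

**Lemma 5.** *The canonical class $K$ of $X$ is nef, satisfies $K^2=0$, and is $d$ times a primitive class. Moreover, $X$ is not spin, has signature $-8$, and has $b^+=1$.*

*Proof.* Let $q:\widetilde S\to X$ be the quotient map. In $\widetilde S$, let $E$ be the sum of the exceptional curves and $t$ the class of a general curve $\{c\}\times T$. Then $K_{\widetilde S}=2d\,t+E$. The ramification divisor of $q$ is $E$, so also $K_{\widetilde S}=q^*K+E$. Hence
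$$q^*K=2d\,t.$$

The fibre class $F$ of $X\to C/G$ satisfies $q^*F=2mn\,t$. By Lemma 4, $H^2(X;\mathbb Z)$ is torsion-free, so $q^*$ is injective and $mnK=dF$. Therefore $K$ is nef and $K^2=0$.

Over the last two branch values $q$ is unramified, while $C\to C/G$ has local degrees $m$ and $n$. The fibres of $X$ there have multiplicities $m$ and $n$. So $F$ is divisible by both $m$ and $n$, and we can write $F=mnf$ and $K=df$ with $f$ integral.

The stabilizer of the curve $C\times\{1\}$ is $\{\mathrm{id},g_{1,1,-1}\}$. So $q$ maps its proper transform $\widetilde C$ with degree two onto a curve $D$, and
$$2K\cdot D=q^*K\cdot\widetilde C=2d.$$
Thus $f\cdot D=1$ and $f$ is primitive. Since $K\cdot D=d$ is odd, $X$ is not spin. Finally, $K^2=2e+3\sigma$ gives $\sigma=-8$, and $b_2=10$ then gives $b^+=1$. ∎

An antiholomorphic involution of a complex surface preserves the orientation and negates the canonical class. By Lemmas 3 and 4,
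$$W=W_{m,n}:=X/\tau$$
is a closed oriented smooth four-manifold with fundamental group $\mathbb Z/2$ and universal cover $X$.

## 4. Proof of Theorem 2

### (a) Homeomorphism type

We have $e(W)=6$ and $\sigma(W)=-4$. So the intersection form of $W$ is negative definite of rank $4$, and hence is $4\langle-1\rangle$. This is also the form of $Z_0\#4\,\overline{\mathbb{CP}}{}^2$. The universal covers $X$ and $(S^2\times S^2)\#8\,\overline{\mathbb{CP}}{}^2$ are both non-spin. Theorem HK therefore applies to these two manifolds, and also to their connected sums with $k\,\overline{\mathbb{CP}}{}^2$. ∎

### (b) Distinctness

Let $W'$, $X'$, $K'$, $d'$ come from a second pair $(m',n')$. Suppose that $W\#k\,\overline{\mathbb{CP}}{}^2$ and $W'\#k\,\overline{\mathbb{CP}}{}^2$ are diffeomorphic. We can then identify their universal covers:
$$M=X\#2k\,\overline{\mathbb{CP}}{}^2=X'\#2k\,\overline{\mathbb{CP}}{}^2.$$
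The orientations agree because both signatures are negative.

So $M$ is a projective surface in two ways, as a blow-up of $X$ and as a blow-up of $X'$. After conjugating the second complex structure if necessary, the ample classes of both lie in the same component $P$. Regard $K$ and $K'$ as classes on $M$ by pull-back. They are non-zero and lie in the closure $\overline P$.

The second structure has canonical class $K'+E'$, where $E'$ is the sum of its exceptional curves. By Theorem SW, $K'+E'\in\mathcal B(M,P)$.

Complex conjugation on $\overline{\mathbb{CP}}{}^2$ preserves orientation, acts by $-1$ on $H^2$, and can be isotoped to be the identity on a ball. Applying it in each summand gives a diffeomorphism of $M$ that negates $E'$ and is the identity on $H^2(X')$. In particular, it preserves $P$. Hence $K'-E'\in\mathcal B(M,P)$ as well.

Now use the first complex structure. If $h$ is the pull-back of a nef class on $X$, then $h$ is nef and $K_M\cdot h=K\cdot h$. Averaging $(*)$ over $L=K'\pm E'$ gives
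$$K'\cdot h\le K\cdot h.\tag{3}$$

Taking $h=K$ gives $K'\cdot K\le0$. By the Cauchy–Schwarz inequality, two non-zero classes in $\overline P$ have positive product unless they are positive multiples of each other. So $K'=\lambda K$ with $\lambda>0$.

Taking $h$ in (3) to be the pull-back of an ample class gives $\lambda\le1$. By symmetry $\lambda\ge1$. Thus $K'=K$, and $d'=d$ by Lemma 5. ∎

### (c) Irreducibility

Suppose that $W=V\#N$. Since $\mathbb Z/2$ is not a non-trivial free product, we may assume that $N$ is simply connected. Its intersection form is negative definite of rank at most $4$. We must show that $b_2(N)=0$.

Let $\widetilde V$ be the universal cover of $V$. Then $X=\widetilde V\#N\#N$, where the two copies of $N$ are attached at two balls exchanged by the deck transformation of $\widetilde V$. The orthogonal splitting
$$H^2(X)=H^2(\widetilde V)\oplus H^2(N\#N)$$
is $\tau$-invariant. Write $K=K_0+K_1$ accordingly. Since $\tau^*K=-K$, we have $\tau^*K_1=-K_1$.

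By the disc theorem, there is a diffeomorphism $\psi$ of $\widetilde V$, *isotopic to the identity*, that agrees with the deck transformation near the two balls. Define a diffeomorphism $\varphi$ of $X$ to be $\psi$ outside the two balls and $\tau$ on the two punctured copies of $N$. Then $\varphi^*$ is the identity on $H^2(\widetilde V)$ and equals $\tau^*$ on $H^2(N\#N)$. Hence
$$\varphi^*K=K_0-K_1.$$

Let $P$ be the component containing the ample classes of $X$. Since $H^2(\widetilde V)$ contains a class of positive square, $\varphi$ preserves $P$. Therefore $K_0-K_1\in\mathcal B(X,P)$, and $(*)$ with $h=K$ reads
$$K_0^2-K_1^2\le K_0^2+K_1^2.$$
So $K_1^2\ge0$, and negative definiteness forces $K_1=0$.

Since $K$ is characteristic, the form of $N$ is even. It is also unimodular and diagonalizable, so it has rank $0$. Thus $N$ is a homotopy sphere. ∎

This completes the proofs of Theorems 2 and 1.

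## References

[BCGP] I. Bauer, F. Catanese, F. Grunewald, R. Pignatelli, *Quotients of products of curves, new surfaces with $p_g=0$ and their fundamental groups*, arXiv:0809.3420.

[BSS1] R. İ. Baykur, A. I. Stipsicz, Z. Szabó, *Smooth structures on four-manifolds with finite cyclic fundamental groups*, arXiv:2406.09007.

[BSS2] R. İ. Baykur, A. I. Stipsicz, Z. Szabó, *Irreducible exotic $\mathbb{CP}^2\#7\overline{\mathbb{CP}}{}^2$'s with free involutions*, arXiv:2609.26450.

[Br] R. Brussee, *The canonical class and the $C^\infty$ properties of Kähler surfaces*, New York J. Math. 2 (1996), 103–146.

[FM1] R. Friedman, J. W. Morgan, *On the diffeomorphism types of certain algebraic surfaces. I*, J. Differential Geom. 27 (1988), 297–369.

[FM2] R. Friedman, J. W. Morgan, *Algebraic surfaces and Seiberg–Witten invariants*, J. Algebraic Geom. 6 (1997), 445–479.

[FS] R. Fintushel, R. J. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998), 363–400.

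[HK] I. Hambleton, M. Kreck, *Cancellation, elliptic surfaces and algebraic structures on certain four-manifolds*, J. Reine Angew. Math. 444 (1993), 79–100.

[Hi] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[LLP] A. S. Levine, T. Lidman, L. Piccirillo, *New constructions and invariants of closed exotic 4-manifolds*, arXiv:2307.08130.

[MH] J. Milnor, D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973.

[OT] C. Okonek, A. Teleman, *Seiberg–Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula*, Internat. J. Math. 7 (1996), 811–832; arXiv:alg-geom/9603003.

[OV] C. Okonek, A. Van de Ven, *Stable bundles and differentiable structures on certain elliptic surfaces*, Invent. Math. 86 (1986), 357–370.

[SS1] A. I. Stipsicz, Z. Szabó, *Exotic definite four-manifolds with non-trivial fundamental group*, arXiv:2308.08388.

[SS2] A. I. Stipsicz, Z. Szabó, *Definite four-manifolds with exotic smooth structures*, arXiv:2310.16156.

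[Wa] S. Wang, *A vanishing theorem for Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995), 305–310.

[Wi] E. Witten, *Monopoles and four-manifolds*, Math. Res. Lett. 1 (1994), 769–796.
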